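\documentclass[11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathtools}
\usepackage[colorlinks=false]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newtheorem{remarks}[equation]{Remarks}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Bx}{B\langle x\rangle}
\newcommand{\tN}{\widetilde{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Const}{Const}
\DeclareMathOperator{\Cat}{Cat}

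\begin{document}

\title{$X$-constants and the free Poincar\'e inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $B$ be a subalgebra, and $X$ a self-adjoint element, of a tracial von Neumann algebra. Voiculescu asked when the kernel of the closure of the free difference quotient $\partial_{X:B}$ is $L^2(B)$, and when $\partial_{X:B}$ satisfies a Poincar\'e inequality relative to $B$. We prove that the first property holds for all $X$ if and only if $B$ is atomic, and the second if and only if $B$ is finite-dimensional. For arbitrary $B$ and a semicircular perturbation $X=Y+\eps S$, we show that the kernel is $L^2(W^*(B,Y)\cap W^*(B,X))$ for all but countably many $\eps$. The Poincar\'e inequality holds for some $\eps$, or equivalently for all large $\eps$, if and only if the $B$-valued Appell polynomials of $Y$ grow at most exponentially in $L^2$. We then study three examples: amenable algebras; free group factors, where the kernels detect maximal amenable subalgebras; and a Coxeter group for which both properties hold when $\eps$ is large and fail when $\eps$ is small.
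\end{abstract}

\maketitle

\section{Introduction}

The \emph{free difference quotient} is the derivation that takes the place of the gradient in free probability \cite{Voi98,Voi00}. Let $B$ be a von Neumann subalgebra of a tracial von Neumann algebra, let $X$ be a self-adjoint element algebraically free from $B$, and put $M=W^*(B,X)$. Then $\partial_{X:B}:B\langle X\rangle\to L^2(M)\otimes L^2(M)$ is the derivation that vanishes on $B$ and sends $X$ to $1\otimes 1$. On a connected domain a function with zero gradient is constant, and the Poincar\'e inequality is a quantitative form of this fact. In 2006 Voiculescu asked for the free counterparts \cite[Section 0.1]{AIM}. Supposing that $B$ is infinite-dimensional and that $\partial_{X:B}$ is closable, under what conditions are the `$X$-constants' only the obvious ones,
\begin{equation}\label{eq:Q1}
\ker\overline{\partial}_{X:B}=L^2(B),
\end{equation}
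and when does one have the stronger property
\begin{equation}\label{eq:Q2}
\|f-E_B(f)\|_2\leq C\,\|\partial_{X:B}f\|_2\qquad (f\in B\langle X\rangle)
\end{equation}
for some finite $C$?

For $B=\C$ the inequality \eqref{eq:Q2} always holds, by a theorem of Voiculescu (see \cite[Lemma 2]{Dab}). For general $B$, Ito \cite{Ito1} proved a weaker inequality, with the projective tensor norm on the right-hand side. This improves on \cite[Lemma 3.4]{Voi00}, and shows that sufficiently smooth $X$-constants lie in $B$. In \cite{Ito2} Ito proved a Poincar\'e inequality for $B$-valued semicircular systems, using a norm adapted to their covariance; it gives \eqref{eq:Q1} and \eqref{eq:Q2} when $X$ is semicircular and free from $B$. The same paper contains an example in which \eqref{eq:Q2} fails, and it records the validity of \eqref{eq:Q1} as an open problem.

If one asks for conditions on $B$ alone, there is a complete and elementary answer (Theorem \ref{thm:atomic}): \eqref{eq:Q1} holds for every $X$ if and only if $B$ is atomic, and \eqref{eq:Q2} holds for every $X$ if and only if $B$ is finite-dimensional. For diffuse $B$ the answer must therefore depend on $X$. Most of this paper concerns that dependence for the basic class of examples in which $\partial_{X:B}$ is closable, the \emph{semicircular perturbations}
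\[
X_\eps=Y+\eps S .
\]
Here $Y$ is an arbitrary self-adjoint element, and $S$ is a semicircular element free from $W^*(B,Y)$.

Our main result on \eqref{eq:Q2} is a criterion in terms of the joint moments of $Y$ and $B$. These moments determine the \emph{Appell polynomials} of $Y$, which in degree $k$ define a linear map $B^{\otimes(k+1)}\to W^*(B,Y)$. Let $\alpha_k(Y)\in[0,\infty]$ be the norm of this map for the $L^2$-norms, and put $\alpha(Y)=\sup_{k\geq1}\alpha_k(Y)^{1/k}$. We shall prove (Theorem \ref{thm:Poincare}) that $X_\eps$ satisfies \eqref{eq:Q2} for some $\eps$ if and only if $\alpha(Y)$ is finite, and that it then does so for every $\eps>\alpha(Y)$. Moreover, the infimum over $\eps$ of the best constant in \eqref{eq:Q2} lies between $\alpha(Y)/4$ and $2\alpha(Y)$.

As for \eqref{eq:Q1}, we show in Theorem \ref{thm:constants} that
\[
\ker\overline{\partial}_{X_\eps:B}=L^2\big(W^*(B,Y)\cap W^*(B,X_\eps)\big)
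\]
for all but countably many $\eps$. The $X_\eps$-constants are thus those functions of the `signal' $Y$ that can be recovered exactly from $B$ and the `noisy observation' $X_\eps$. Quite a lot can be recovered: every amenable subalgebra of $W^*(B,Y)$ whose intersection with $B$ is diffuse consists of $X_\eps$-constants, however large $\eps$ may be (Theorem \ref{thm:amenable}). In free group factors this has a converse. If $B$ is diffuse and amenable, then as $\eps\to\infty$ the constants decrease to the maximal amenable subalgebra of $W^*(B,Y)$ containing $B$ (Theorem \ref{thm:free-group}).

Each of \eqref{eq:Q1} and \eqref{eq:Q2} turns out to hold above a critical value of $\eps$ and to fail below it. One might expect the critical values to be always $0$ or $\infty$, so that the size of the perturbation would be immaterial. Theorem \ref{thm:Coxeter} shows that this is not so: there is an example with $\alpha(Y)<\infty$ in which $Y$ is itself an $X_\eps$-constant for all small $\eps$. Thus the restriction to large $\eps$ in our criterion cannot be removed. We characterise the critical values by the intersection of, and the angle between, $W^*(B,Y)$ and $W^*(B,X_\eps)$. We do not have a closed formula for them, and we do not decide what happens at the critical values themselves. For an individual $X$ that is not a semicircular perturbation, with $B$ not atomic, our results give necessary conditions only.

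Section \ref{sec:preliminaries} fixes notation and reviews the Fock space model of a semicircular perturbation, and Section \ref{sec:Appell} introduces the Appell polynomials. The Poincar\'e inequality is treated in Section \ref{sec:Poincare} and the $X$-constants in Section \ref{sec:constants}. Section \ref{sec:examples} contains the examples: amenable algebras (Section \ref{subsec:amenable}), free group factors (Section \ref{subsec:free}), and a right-angled Coxeter group (Section \ref{subsec:Coxeter}).

Several of our arguments have antecedents elsewhere. Free Appell polynomials with scalar coefficients are due to Anshelevich \cite{Ans}, and the compatibility of conditional expectations with $\partial$ is due to Voiculescu \cite{Voi00}. The sufficiency half of Theorem \ref{thm:Poincare} is a free version of an argument of Schramm and Wein \cite[Theorem 2.2]{SW}, who bound the accuracy of polynomial estimators under Gaussian noise in terms of cumulants. The relation between classical Appell polynomials and Poincar\'e constants is also central to the recent work on the Kannan--Lov\'asz--Simonovits conjecture by Song and Zhang and others; see \cite{BKL,BK} and \cite[Section 5]{LZ}. Theorem \ref{thm:amenable} is an absorption result in the spirit of \cite{Popa,Hou,PT}, and we derive it from a row and column estimate of the kind used in \cite{HP}. Theorem \ref{thm:free-group}, alone among our results, uses the solution of the Peterson--Thom conjecture \cite{Hayes2,BeC,BoC}. The entropy estimate that we combine with it adapts the classical bound on the size of a code for a Gaussian channel.

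\section{Preliminaries}\label{sec:preliminaries}

\subsection{The free difference quotient}

A \emph{tracial algebra} will mean a von Neumann algebra with separable predual and a faithful normal tracial state $\tau$. Subalgebras are unital von Neumann subalgebras. We write $E_P$ both for the trace-preserving conditional expectation onto a subalgebra $P$ and for the orthogonal projection onto $L^2(P)$. For two subalgebras one has $L^2(P)\cap L^2(Q)=L^2(P\cap Q)$, since the projection onto the left-hand side is the strong limit of $(E_PE_Q)^n$ and so preserves bounded elements. Unadorned tensor products of algebras are algebraic, and $\|\cdot\|_2$ denotes the Hilbert space norm on them.

Fix a tracial algebra $B$, and let $\Bx$ be the algebraic free product of $B$ with $\C[x]$. We identify the homogeneous part of degree $k$ with $B^{\otimes(k+1)}$, by letting $b_0xb_1\cdots xb_k$ correspond to $b_0\otimes\cdots\otimes b_k$. For $m\geq 0$ let
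\[
\partial^m:\Bx\to\Bx^{\otimes(m+1)}
\]
send a monomial to the sum of all the tensors obtained by replacing $m$ of its letters $x$ by the sign $\otimes$. Thus $\partial^0=\id$, and $\partial\coloneqq\partial^1$ is the free difference quotient. It is immediate that
\begin{equation}\label{eq:coassoc}
(\partial^i\otimes\partial^j)\circ\partial=\partial^{i+j+1}.
\end{equation}
If $X$ is a self-adjoint element of a tracial algebra containing $B$, we write $f(X)$ and $\partial^mf(X)$ for the results of substituting $X$ for $x$ in $f$ and in $\partial^mf$.

\begin{definition}
The space $\Const(X)$ of \emph{$X$-constants} consists of those $\xi\in L^2(W^*(B,X))$ for which there are $f_n\in\Bx$ with $\|f_n(X)-\xi\|_2\to0$ and $\|\partial f_n(X)\|_2\to 0$. The \emph{Poincar\'e constant} $C(X)$ is the least $C\geq0$ such that
\[
\|f(X)-E_Bf(X)\|_2\leq C\|\partial f(X)\|_2\qquad (f\in\Bx),
\]
and is $\infty$ if there is no such $C$.
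\end{definition}

The space $\Const(X)$ is closed and contains $L^2(B)$, and it equals $L^2(B)$ if $C(X)<\infty$. When $X$ is algebraically free from $B$ and $\partial_{X:B}$ is closable, we have $\Const(X)=\ker\overline{\partial}_{X:B}$.

\subsection{Semicircular perturbations}\label{subsec:Fock}

The following notation will be in force throughout. We let $N$ be a tracial algebra containing $B$, and $Y\in N$ a self-adjoint element. We let $\tN=N*W^*(S)$, where $S$ is semicircular with mean $0$ and variance $1$, and we put
\[
X_\eps\coloneqq Y+\eps S,\qquad M_\eps\coloneqq W^*(B,X_\eps),\qquad Z_\eps\coloneqq N\cap M_\eps\qquad(\eps\geq 0).
\]

We use the standard Fock space model of $\tN$ (see \cite{Shl}). There is an identification
\[
L^2(\tN)=\bigoplus_{m\geq0}\mathcal{F}_m,\qquad \mathcal{F}_m=L^2(N)^{\otimes(m+1)},
\]
under which $N$ acts on the first tensor factor and $S=\ell+\ell^*$, where $\ell\xi=1\otimes\xi$. One has $\ell^*a\ell=\tau(a)1$ for $a\in N$. Let $P_m$ be the projection onto $\mathcal{F}_m$, so that $P_0=E_N$.

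The \emph{Wick polynomials} in $N\langle x\rangle$ are defined by $w(a_0)=a_0$, $w(a_0,a_1)=a_0xa_1$, and
\[
w(a_0,\dots,a_m)=a_0x\,w(a_1,\dots,a_m)-\tau(a_1)a_0\,w(a_2,\dots,a_m)\qquad(m\geq 2).
\]
They span $N\langle x\rangle$. Induction on $m$ gives
\begin{equation}\label{eq:Wick}
w(a_0,\dots,a_m)(S)=\sum_{j=0}^m a_0\ell a_1\cdots\ell a_j\,\ell^*a_{j+1}\cdots\ell^*a_m
\end{equation}
and
\begin{equation}\label{eq:dWick}
\partial w(a_0,\dots,a_m)=\sum_{j=0}^{m-1}w(a_0,\dots,a_j)\otimes w(a_{j+1},\dots,a_m).
\end{equation}
By \eqref{eq:Wick}, the vector in $L^2(\tN)$ corresponding to $w(a_0,\dots,a_m)(S)$ is $a_0\otimes\cdots\otimes a_m$.

\begin{lemma}\label{lem:Fock}
Let $\eps>0$ and $f\in\Bx$.
\begin{enumerate}[\rm(a)]
\item $P_mf(X_\eps)=\eps^mE_N^{\otimes(m+1)}\big(\partial^mf(X_\eps)\big)$ for every $m\geq0$.
\item $\eps^2\|\partial f(X_\eps)\|_2^2=\sum_{m\geq1}m\|P_mf(X_\eps)\|_2^2$. In particular,
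\begin{equation}\label{eq:PoincareN}
\|f(X_\eps)-E_Nf(X_\eps)\|_2\leq\eps\|\partial f(X_\eps)\|_2 .
\end{equation}
\item There is a linear bijection $H$ of $\Bx$, depending on $Y$ and $\eps$ but not on $f$, such that $E_Nf(X_\eps)=(Hf)(Y)$ and $\partial^m\circ H=H^{\otimes(m+1)}\circ\partial^m$ for all $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $g(x)=f(Y+\eps x)\in N\langle x\rangle$, so that $\partial^mg(S)=\eps^m\partial^mf(X_\eps)$, and expand $g$ in Wick polynomials. By \eqref{eq:dWick}, $\partial^mw(a_0,\dots,a_n)$ is the sum, over all ways of cutting the list $(a_0,\dots,a_n)$ into $m+1$ nonempty intervals, of the tensor products of the corresponding Wick polynomials. After evaluation at $S$, the map $E_N$ annihilates the Wick polynomials of positive degree. So $E_N^{\otimes(m+1)}$ sends this sum to $a_0\otimes\cdots\otimes a_n$ if $m=n$, and to zero otherwise. This proves (a).

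The formula \eqref{eq:dWick} also shows that on $\mathcal{F}_m$ the map $g(S)\mapsto\partial g(S)$ is the sum of the $m$ canonical isometries $\mathcal{F}_m\to\mathcal{F}_j\otimes\mathcal{F}_{m-1-j}$. Their ranges are mutually orthogonal as $m$ and $j$ vary, which proves (b).

For (c), recall that $E_N(a_0Sa_1\cdots Sa_n)$ is a sum over the noncrossing pairings of the letters $S$; the term belonging to a pairing is computed by replacing each paired expression $SaS$ by $\tau(a)$, starting with the innermost pairs. For a monomial $f$, define $Hf$ as a sum over the noncrossing pairings of subsets of the letters $x$ of $f$. To form a term, replace the paired letters by $\eps S$, replace the unpaired letters enclosed by some pair by $Y$, reduce the pairs to scalars as above, and leave the other letters $x$ alone. This extends to a linear map of $\Bx$ with $(Hf)(Y)=E_Nf(X_\eps)$. It is bijective because $H-\id$ lowers degree. Finally, for a monomial $f$, both $\partial^mHf$ and $H^{\otimes(m+1)}\partial^mf$ are sums over the choices of a pairing together with $m$ letters that are neither paired nor enclosed by a pair, and corresponding terms agree.
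\end{proof}

\begin{remarks}\label{rem:Fock}
\begin{enumerate}[\rm(a)]
\item If $f$ has degree $k$, then $P_kf(X_\eps)$ is $\eps^k$ times its leading term. So $X_\eps$ is algebraically free from $B$ for $\eps>0$. The proof of part (b) exhibits $\partial_{X_\eps:B}$ as a restriction of a closed operator, so it is closable.
\item By part (c), $E_N$ maps $M_\eps$ into $W^*(B,Y)$. Hence $Z_\eps=W^*(B,Y)\cap M_\eps$.
\item Suppose that $0\leq\eps<\eps'$, and let $\delta=(\eps'^2-\eps^2)^{1/2}$. Form the element $X'=X_\eps+\delta S'$ of $\tN*W^*(S')$, where $S'$ is another standard semicircular element. Then $X'$ and $X_{\eps'}$ have the same joint distribution with $N$. Apply Lemma \ref{lem:Fock} with $(\tN,X_\eps,\delta)$ in place of $(N,Y,\eps)$, and denote the resulting maps by $P_m'$ and $H'$. Parts (a) and (c) give
\begin{equation}\label{eq:two-step}
P_0'f(X')=(H'f)(X_\eps),\qquad P_1'f(X')=\delta\,\partial(H'f)(X_\eps).
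\end{equation}
\end{enumerate}
\end{remarks}

\section{Appell polynomials with operator coefficients}\label{sec:Appell}

Let $X$ be a self-adjoint element of a tracial algebra containing $B$. For $f\in\Bx$ we consider the averaged derivatives
\[
T^X_kf\coloneqq E_B^{\otimes(k+1)}\big(\partial^kf(X)\big)\in B^{\otimes(k+1)}.
\]
Regarding $T_k^Xf$ as a homogeneous polynomial of degree $k$, we obtain a linear map $T^X\coloneqq\sum_{k\geq0}T_k^X$ from $\Bx$ to itself. Since $T^X-\id$ lowers degree, $T^X$ is bijective, with inverse
\begin{equation}\label{eq:Neumann}
A^X\coloneqq\sum_{n\geq0}(\id-T^X)^n .
\end{equation}

\begin{definition}
For $c\in B^{\otimes(k+1)}$ we call $A^Xc$ the \emph{Appell polynomial} of $X$ with leading term $c$. We put
\[
\alpha_k(X)\coloneqq\sup\big\{\|(A^Xc)(X)\|_2\ \big|\ c\in B^{\otimes(k+1)},\ \|c\|_2\leq1\big\}\in[0,\infty],
\]
and $\alpha(X)\coloneqq\sup_{k\geq1}\alpha_k(X)^{1/k}$.
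\end{definition}

Thus $A^Xc$ is the unique polynomial with leading term $c$ whose averaged derivatives of order less than $k$ all vanish. In particular $E_B((A^Xc)(X))=0$ when $k\geq1$.

\begin{example}
We have $\alpha_0(X)=1$, and $A^X(b_0xb_1)=b_0(x-E_BX)b_1$. So $\alpha_1(X)$ is the norm of the map $b_0\otimes b_1\mapsto b_0(X-E_BX)b_1$ on $L^2(B)\otimes L^2(B)$. If $X$ is a standard semicircular element free from $B$, then the Appell polynomials are the Wick polynomials, and $\alpha_k(X)=1$ for all $k$.
\end{example}

\begin{lemma}\label{lem:Catalan}
For every $X$ one has $\alpha(X)\leq4C(X)$.
\end{lemma}

\begin{proof}
We may assume that $C=C(X)$ is finite. The identity \eqref{eq:coassoc} gives $\partial\circ T^X=(T^X\otimes T^X)\circ\partial$, and hence $\partial\circ A^X=(A^X\otimes A^X)\circ\partial$. If $c$ is homogeneous of degree $k\geq1$, then $\partial c$ is a sum of $k$ terms, of bidegrees $(j,k-1-j)$, each of which has norm $\|c\|_2$. Applying the Poincar\'e inequality to $A^Xc$, we find
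\[
\alpha_k(X)\leq C\sum_{j=0}^{k-1}\alpha_j(X)\,\alpha_{k-1-j}(X).
\]
By induction $\alpha_k(X)\leq\Cat_kC^k$, where $\Cat_k\leq4^k$ is the $k$th Catalan number.
\end{proof}

\begin{lemma}\label{lem:addition}
For $\eps>0$ and $c\in\Bx$ one has $E_N\big((A^{X_\eps}c)(X_\eps)\big)=(A^Yc)(Y)$. Consequently $\alpha(Y)\leq\alpha(X_\eps)$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:Fock}(c) gives
\[
T_k^YHf=E_B^{\otimes(k+1)}E_N^{\otimes(k+1)}\big(\partial^kf(X_\eps)\big)=T_k^{X_\eps}f .
\]
So $T^Y\circ H=T^{X_\eps}$, and therefore $H\circ A^{X_\eps}=A^Y$. Now evaluate at $Y$.
\end{proof}

\section{The Poincar\'e inequality}\label{sec:Poincare}

We keep the notation of Section \ref{subsec:Fock}. No assumption is made on $B$ or on the self-adjoint element $Y$.

\begin{theorem}\label{thm:Poincare}
The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $C(X_\eps)<\infty$ for some $\eps>0$.
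\item $C(X_\eps)<\infty$ for all sufficiently large $\eps$.
\item $\alpha(Y)<\infty$.
\end{enumerate}
More precisely, for every $\eps>0$ one has $\alpha(Y)\leq4C(X_\eps)$ and
\begin{equation}\label{eq:main}
\eps^2+\alpha_1(Y)^2\ \leq\ C(X_\eps)^2\ \leq\ \eps^2+\sum_{k\geq1}\frac{\alpha_k(Y)^2}{k\,\eps^{2k-2}} .
\end{equation}
In particular $C(X_\eps)<\infty$ whenever $\eps>\alpha(Y)$.
\end{theorem}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item If $0<\alpha(Y)<\infty$, then for $\eps^2=2\alpha(Y)^2$ the right-hand side of \eqref{eq:main} is at most $2(1+\log2)\alpha(Y)^2$. Hence
\[
\tfrac14\alpha(Y)\leq\inf_{\eps>0}C(X_\eps)\leq2\alpha(Y),
\]
and the theorem gives the same bounds when $\alpha(Y)$ is $0$ or $\infty$.
\item The left-hand side of \eqref{eq:main} consists of the first two terms on the right. So if $\alpha(Y)<\infty$ then $C(X_\eps)^2=\eps^2+\alpha_1(Y)^2+O(\eps^{-2})$ as $\eps\to\infty$.
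\end{enumerate}
\end{remarks}

In view of \eqref{eq:PoincareN}, what has to be estimated is the difference between the conditional expectations onto $N$ and onto $B$.

\begin{lemma}\label{lem:heart}
For $\eps>0$ and $f\in\Bx$ one has
\[
\|E_Nf(X_\eps)-E_Bf(X_\eps)\|_2^2\leq\Big(\sum_{k\geq1}\frac{\alpha_k(Y)^2}{k\,\eps^{2k-2}}\Big)\|\partial f(X_\eps)\|_2^2,
\]
provided that the series converges.
\end{lemma}

\begin{proof}
Let $c_k=T_k^{X_\eps}f$, so that $f=\sum_kA^{X_\eps}c_k$ and $c_0=E_Bf(X_\eps)$. By Lemma \ref{lem:addition},
\begin{equation}\label{eq:expansion}
E_Nf(X_\eps)-E_Bf(X_\eps)=\sum_{k\geq1}(A^Yc_k)(Y).
\end{equation}
On the other hand, Lemma \ref{lem:Fock}(a) shows that $\eps^kc_k$ is the orthogonal projection of $P_kf(X_\eps)$ onto $L^2(B)^{\otimes(k+1)}$. Lemma \ref{lem:Fock}(b) then gives
\[
\sum_{k\geq1}k\,\eps^{2k-2}\|c_k\|_2^2\leq\|\partial f(X_\eps)\|_2^2 .
\]
The norm of \eqref{eq:expansion} is at most $\sum_{k\geq1}\alpha_k(Y)\|c_k\|_2$, and the Cauchy--Schwarz inequality completes the proof.
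\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Poincare}]
Lemmas \ref{lem:addition} and \ref{lem:Catalan} give $\alpha(Y)\leq\alpha(X_\eps)\leq4C(X_\eps)$, so (a) implies (c). The vectors $f(X_\eps)-E_Nf(X_\eps)$ and $E_Nf(X_\eps)-E_Bf(X_\eps)$ are orthogonal, so \eqref{eq:PoincareN} and Lemma \ref{lem:heart} give the upper bound in \eqref{eq:main}. Thus (c) implies (b), and clearly (b) implies (a).

For the lower bound take $f=A^Yc$ with $c\in B\otimes B$. Then $\partial f(X_\eps)=c$ and $E_Bf(X_\eps)=0$, while $\|f(X_\eps)\|_2^2=\|(A^Yc)(Y)\|_2^2+\eps^2\|c\|_2^2$.
\end{proof}

To describe what happens for smaller $\eps$, we consider the cosine of the angle between $N$ and $M_\eps$ over $B$:
\[
\rho_\eps\coloneqq\sup\big\{\|E_N\xi\|_2\ \big|\ \xi\in L^2(M_\eps)\ominus L^2(B),\ \|\xi\|_2\leq1\big\}.
\]
By Remark \ref{rem:Fock}(b) this is unchanged if $N$ is replaced by $W^*(B,Y)$. Put $\eps_P\coloneqq\inf\{\eps>0\mid\rho_\eps<1\}\in[0,\infty]$.

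\begin{proposition}\label{prop:angle}
\begin{enumerate}[\rm(a)]
\item If $\eps>0$ and $\rho_\eps<1$, then $C(X_\eps)^2\leq\eps^2/(1-\rho_\eps^2)$.
\item If $0\leq\eps<\eps'$ and $C=C(X_\eps)$ is finite, then with $\delta^2=\eps'^2-\eps^2$ one has
\[
\rho_{\eps'}^2\leq\frac{C^2}{C^2+\delta^2}\qquad\text{and}\qquad C(X_{\eps'})^2\leq C^2+\delta^2 .
\]
\end{enumerate}
Consequently $C(X_\eps)$ is finite for $\eps>\eps_P$ and infinite for $\eps<\eps_P$. One has $\eps_P\leq\alpha(Y)$, and $\eps_P$ is finite if and only if $\alpha(Y)$ is.
\end{proposition}

\begin{proof}
If $E_Bf(X_\eps)=0$, then \eqref{eq:PoincareN} gives
\[
\|f(X_\eps)\|_2^2\leq\rho_\eps^2\|f(X_\eps)\|_2^2+\eps^2\|\partial f(X_\eps)\|_2^2,
\]
which proves (a). For (b) we replace $X_{\eps'}$ by the element $X'$ of Remark \ref{rem:Fock}(c). Let $\xi=f(X')$, with $E_B\xi=0$. By \eqref{eq:two-step}, the Poincar\'e inequality for $X_\eps$ applied to $H'f$ gives
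\[
\|P_0'\xi\|_2^2\leq C^2\delta^{-2}\|P_1'\xi\|_2^2\leq C^2\delta^{-2}\big(\|\xi\|_2^2-\|P_0'\xi\|_2^2\big).
\]
Since $\|E_N\xi\|_2\leq\|P_0'\xi\|_2$, the bound on $\rho_{\eps'}$ follows. The same inequality, together with \eqref{eq:PoincareN}, gives
\[
\|\xi\|_2^2\leq(1+C^2\delta^{-2})\|\xi-P_0'\xi\|_2^2\leq(\delta^2+C^2)\|\partial f(X')\|_2^2 .
\]
The last assertions follow from (a), (b) and Theorem \ref{thm:Poincare}.
\end{proof}

\section{The space of $X$-constants}\label{sec:constants}

We begin by determining the algebras $B$ for which no condition on $X$ is needed. Recall that a tracial algebra is \emph{atomic} if it is a direct sum of matrix algebras.

\begin{theorem}\label{thm:atomic}
Let $X$ range over the self-adjoint elements of the tracial algebras containing $B$.
\begin{enumerate}[\rm(a)]
\item $\Const(X)=L^2(B)$ for every $X$ if and only if $B$ is atomic.
\item $C(X)<\infty$ for every $X$ if and only if $B$ is finite-dimensional.
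\end{enumerate}
Both statements remain true if $X$ ranges only over semicircular perturbations.
\end{theorem}

\begin{proof}
Write $\partial f(X)=\sum f'\otimes f''$. As in \cite{Ito1}, we have
\begin{equation}\label{eq:telescope}
f(X)-E_Bf(X)=\sum\big(E_B(f')Xf''-E_B(f'X)f''\big),
\end{equation}
because the sum telescopes when $f$ is a monomial. Let $q$ be a central projection of $B$ such that $qB$ is finite-dimensional, with orthonormal basis $e_1,\dots,e_n$. The map
\[
a\otimes a'\mapsto qE_B(a)a'=\sum_i\tau(e_i^*a)\,e_ia'
\]
is bounded for the $L^2$-norms. So \eqref{eq:telescope} bounds $\|q(f(X)-E_Bf(X))\|_2$ by a constant multiple of $\|\partial f(X)\|_2$. If $B$ is finite-dimensional we may take $q=1$, and $C(X)<\infty$. If $B$ is atomic, then such projections $q$ increase to $1$, and $q(\xi-E_B\xi)=0$ for every $\xi\in\Const(X)$. Hence $\Const(X)=L^2(B)$.

For the converses take $N=B\otimes\C^2$, with equal weights on $\C^2$, and $Y=1\otimes(1,-1)$. Fix $\eps>0$. For a projection $p\in B$, the polynomial $f=pxp$ satisfies
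\[
f(X_\eps)=pY+\eps pSp,\qquad E_Bf(X_\eps)=0,\qquad\partial f=p\otimes p .
\]
Thus $\|f(X_\eps)\|_2^2\geq\tau(p)$ and $\|\partial f(X_\eps)\|_2^2=\tau(p)^2$. If $B$ is infinite-dimensional then it has nonzero projections of arbitrarily small trace, so $C(X_\eps)=\infty$.

If $B$ is not atomic, choose a nonzero central projection $q$ with $qB$ diffuse. Write $q=p_1+\dots+p_n$ as a sum of projections of equal trace, and let $f_n=\sum_ip_ixp_i$. Then
\[
\eps^{-1}\|f_n(X_\eps)-qY\|_2=\|\partial f_n(X_\eps)\|_2=\Big\|\sum_ip_i\otimes p_i\Big\|_2=\frac{\tau(q)}{\sqrt n}.
\]
So $qY$ is a nonzero $X_\eps$-constant orthogonal to $L^2(B)$.
\end{proof}

We now return to an arbitrary pair $(B,Y)$, and identify the constants of $X_\eps$ in terms of the algebras $Z_\eps=W^*(B,Y)\cap W^*(B,X_\eps)$.

\begin{theorem}\label{thm:constants}
For $0\leq\eps<\eps'$ one has
\[
\Const(X_{\eps'})\subseteq L^2(Z_{\eps'})\subseteq\Const(X_\eps).
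\]
Moreover $\Const(X_\eps)=L^2(Z_\eps)$ for all but countably many $\eps>0$.
\end{theorem}

\begin{proof}
By \eqref{eq:PoincareN}, every element of $\Const(X_{\eps'})$ lies in $L^2(N)$, and hence in $L^2(N)\cap L^2(M_{\eps'})=L^2(Z_{\eps'})$.

Next let $u\in Z_{\eps'}$, and choose $f_n\in\Bx$ with $f_n(X_{\eps'})\to u$ in $L^2$. Since $u\in N$, we also have $f_n(X')\to u$, in the notation of Remark \ref{rem:Fock}(c). Put $g_n=H'f_n$. By \eqref{eq:two-step},
\[
g_n(X_\eps)\to P_0'u=u\qquad\text{and}\qquad\partial g_n(X_\eps)\to\delta^{-1}P_1'u=0 .
\]
So $u\in\Const(X_\eps)$, and the second inclusion follows on taking closures.

The two inclusions show that the subspaces $L^2(Z_\eps)\ominus\Const(X_\eps)$, for $\eps>0$, are mutually orthogonal. As $L^2(N)$ is separable, only countably many of them are nonzero.
\end{proof}

\begin{corollary}\label{cor:critical}
Let $\eps_c\coloneqq\inf\{\eps>0\mid Z_\eps=B\}\in[0,\infty]$. Then \eqref{eq:Q1} holds for $X_\eps$ when $\eps>\eps_c$, and fails when $0<\eps<\eps_c$. One has $\eps_c\leq\eps_P\leq\alpha(Y)$.\hfill\qed
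\end{corollary}

The two critical values can differ. If $B$ is atomic and infinite-dimensional, the example in the proof of Theorem \ref{thm:atomic} has $\eps_c=0$ and $\eps_P=\infty$.

The constants found in that proof commute with $B$. The next theorem gives a different source of them.

\begin{theorem}\label{thm:amenable}
Let $P\subseteq W^*(B,Y)$ be an amenable subalgebra such that $P\cap B$ is diffuse. Then $P\subseteq Z_\eps$ for every $\eps>0$, and $L^2(P)\subseteq\Const(X_\eps)$ for every $\eps\geq0$.
\end{theorem}

\begin{remark}
Since $Y$ is arbitrary, the case $\eps=0$ applies to every $X$ for which $\partial_{X:B}$ is closable. Thus \eqref{eq:Q1} can hold only if $B$ contains every amenable subalgebra of $W^*(B,X)$ that meets it diffusely.
\end{remark}

We shall use the following consequence of amenability \cite{Connes} (cf.~\cite[Chapter 6]{BO}): for $h_1,\dots,h_n\in P$,
\begin{equation}\label{eq:Connes}
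\sum_i\|h_i\|_2^2\leq\Big\|\sum_ih_i\otimes\overline{h_i}\Big\|_{\min}.
\end{equation}
It will be played off against the next estimate.

\begin{lemma}\label{lem:row}
Let $u\in N$ be a unitary with $\tau(u^i)=0$ for $i\neq0$. Let $r\in\tN$ be a polynomial in $S$, with coefficients in $N$, such that $E_Nr=0$. There is a constant $c$ such that for all $n$ and all Hilbert space operators $t_1,\dots,t_n$,
\[
\Big\|\sum_{i=1}^nu^iru^{-i}\otimes t_i\Big\|_{\min}\leq c\sqrt n\,\max_i\|t_i\| .
\]
\end{lemma}

\begin{proof}
The element $r$ is a finite sum of Wick polynomials of positive degree, evaluated at $S$. By \eqref{eq:Wick} it is therefore a finite sum of operators of the form $a\ell R$ and of adjoints of such operators, with $a\in N$ and $R$ bounded on $L^2(\tN)$. It is enough to prove the estimate with $a\ell R$ in place of $r$.

The sum is then the product of the row $(u^ia\ell\otimes1)_i$ and the column $(Ru^{-i}\otimes t_i)_i$. The column has norm at most $\sqrt n\,\|R\|\max_i\|t_i\|$. The square of the norm of the row is the norm of the scalar matrix
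\[
\big[\ell^*a^*u^{j-i}a\ell\big]_{ij}=\big[\tau(a^*u^{j-i}a)\big]_{ij}.
\]
This is the Gram matrix of the vectors $u^ia\in L^2(N)$. Its norm is at most $\|a\|^2$, because the $u^i$ are orthonormal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:amenable}]
Fix $\eps>0$ and write $M=M_\eps$. Since $P\cap B$ is diffuse, it contains a unitary $u$ as in Lemma \ref{lem:row}. The unital completely positive map $E_PE_M:\tN\to P$ commutes with conjugation by $u$. Given $r$ as in the lemma, put $h=E_PE_Mr$ and $h_i=u^ihu^{-i}$. Then \eqref{eq:Connes} gives
\[
n\|h\|_2^2\leq\Big\|\sum_{i=1}^nh_i\otimes\overline{h_i}\Big\|_{\min}\leq\Big\|\sum_{i=1}^nu^iru^{-i}\otimes\overline{h_i}\Big\|_{\min}\leq c\sqrt n\,\|h\|
\]
for every $n$. Hence $E_PE_Mr=0$.

Now let $g\in\Bx$, and take $f=H^{-1}g$ and $r=f(X_\eps)-g(Y)$. We have $E_Nr=0$ by Lemma \ref{lem:Fock}(c), and so
\[
E_PE_Mg(Y)=E_PE_Mf(X_\eps)=E_Pf(X_\eps)=E_PE_Nf(X_\eps)=E_Pg(Y).
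\]
By continuity $E_PE_M=E_P$ on $W^*(B,Y)$. For $v\in P$ this gives $E_PE_Mv=v$, so $\|E_Mv\|_2\geq\|v\|_2$, and therefore $v\in M$. Thus $P\subseteq Z_\eps$ for every $\eps>0$. The assertion about constants follows from Theorem \ref{thm:constants}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Amenable algebras}\label{subsec:amenable}

Taking $P=W^*(B,Y)$ in Theorem \ref{thm:amenable}, and using Theorem \ref{thm:constants}, we obtain the constants for every value of $\eps$.

\begin{corollary}
Suppose that $B$ is diffuse and that $W^*(B,Y)$ is amenable. Then for every $\eps>0$ one has
\[
W^*(B,X_\eps)=W^*(B,Y)*W^*(S)\quad\text{and}\quad\ker\overline{\partial}_{X_\eps:B}=L^2(W^*(B,Y)).
\]
In particular, \eqref{eq:Q1} holds for $X_\eps$ if and only if $Y\in B$.\hfill\qed
\end{corollary}

\begin{example}
Let $N$ be the von Neumann algebra of the lamplighter group $(\Z/2)\wr\Z$, let $B=L(\Z)$, and let $Y$ be the generator of one lamp. Then $\alpha_1(Y)=1$, and the $B$-bimodule $L^2(N)\ominus L^2(B)$ is a multiple of $L^2(B)\otimes L^2(B)$, just as it would be if $Y$ were free from $B$. Nevertheless $Y$ is an $X_\eps$-constant for every $\eps$.
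\end{example}

\subsection{Free group factors}\label{subsec:free}

By Theorem \ref{thm:constants} the algebras $Z_\eps$ decrease as $\eps$ increases. Let $Z_\infty$ be their intersection. Then
\[
\bigcap_{\eps>0}\ker\overline{\partial}_{X_\eps:B}=\bigcap_{\eps>0}L^2(Z_\eps)=L^2(Z_\infty).
\]

\begin{theorem}\label{thm:free-group}
Let $N=L(\F_r)$ be a free group factor, let $B\subseteq N$ be diffuse and amenable, and let $Y\in N$ be self-adjoint. Then $Z_\infty$ is the largest amenable subalgebra of $W^*(B,Y)$ containing $B$. In particular, $\bigcap_{\eps>0}\ker\overline{\partial}_{X_\eps:B}=L^2(B)$ if and only if $B$ is maximal amenable in $W^*(B,Y)$.
\end{theorem}

The proof uses Hayes's \emph{$1$-bounded entropy} $h(Q:N)$ of a diffuse subalgebra $Q$ in the presence of $N$ (\cite{Hayes1}; see \cite[Appendix A]{HJK}). To recall the definition, choose a countable family of self-adjoint generators of $N$ that includes generators of $Q$. For a neighbourhood $\mathcal{O}$ of the law of this family, an \emph{$(\mathcal{O},n)$-microstate} assigns to each generator $a$ a self-adjoint matrix $a'\in M_n(\C)$, with $\|a'\|\leq\|a\|+1$, so that the law of these matrices for the normalised trace lies in $\mathcal{O}$. Let $u$ be a finite tuple of the generators of $Q$, and let $\delta>0$. Measure the distance between microstates by the $L^2$-distance between their tuples $u'$. Let $K(u,\delta,\mathcal{O},n)$ be the least number of unitary orbits of $(\mathcal{O},n)$-microstates whose $\delta$-neighbourhoods cover all such microstates. Then
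\[
h(Q:N)=\sup_{u,\delta}\ \inf_{\mathcal{O}}\ \limsup_{n\to\infty}\ n^{-2}\log K(u,\delta,\mathcal{O},n),
\]
and this does not depend on the generators.

The result that we need is that \emph{a diffuse subalgebra $Q\subseteq L(\F_r)$ with $h(Q:L(\F_r))\leq0$ is amenable}. It follows from \cite{Hayes2} together with either of \cite{BeC,BoC}; see \cite[Section 2.3]{HJK}.

\begin{lemma}\label{lem:entropy}
Let $N$ be any tracial algebra, and suppose that $B$ is amenable. If $\eps>0$ and $Q\subseteq Z_\eps$ is diffuse, then $h(Q:N)\leq(\|Y\|+1)^2/\eps^2$.
\end{lemma}

\begin{proof}
By \cite{Connes}, $B$ is generated by an increasing sequence of finite-dimensional subalgebras. We include $Y$, and self-adjoint bases of these subalgebras, among the generators of $N$. Fix $u$ and $\delta$. Since the entries of $u$ lie in $M_\eps$, we can find a member $B_0$ of the sequence, and a tuple $f$ of elements of $B_0\langle x\rangle$, with $\|u-f(X_\eps)\|_2<\delta/3$. For a $*$-homomorphism $\pi:B_0\to M_n(\C)$, not necessarily unital, let $f^\pi$ be obtained by applying $\pi$ to the coefficients of $f$. Let $G_n$ be a random self-adjoint matrix with density proportional to $\exp(-n^2\|G_n\|_2^2/2)$.

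We claim that, for a suitable $\mathcal{O}$ and all large $n$, every $(\mathcal{O},n)$-microstate admits a $\pi$ such that
\begin{equation}\label{eq:decode}
\mathbb{P}\big(\|u'-f^\pi(Y'+\eps G_n)\|_2<\delta/2\big)\geq1/2 .
\end{equation}
If not, there is a sequence of microstates admitting no such $\pi$, whose sizes tend to infinity and whose laws converge to that of the generators. Approximate matrix units are $L^2$-close to exact ones. So along this sequence there are homomorphisms $\pi$ with $\|\pi(b)-b'\|_2\to0$ for each $b$ in the basis of $B_0$. By asymptotic freeness \cite{Voi91}, the norm in \eqref{eq:decode} then converges in probability to $\|u-f(X_\eps)\|_2$. This contradiction proves the claim.

Fix $\pi$, and take $L$ microstates that satisfy \eqref{eq:decode} for this $\pi$ and are at mutual distance at least $\delta$. The sets
\[
D_i=\{V=V^*\in M_n(\C)\mid\|u_i'-f^\pi(V)\|_2<\delta/2\}\qquad(1\leq i\leq L)
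\]
are disjoint. Let $\mu$ be the law of $\eps G_n$. The law of $Y_i'+\eps G_n$ has a density $\varphi_i$ with respect to $\mu$, and a Gaussian integral gives $\int\varphi_i^2\,d\mu=\exp(n^2\|Y_i'\|_2^2/\eps^2)$. With $s=(\|Y\|+1)^2/\eps^2$ we obtain
\[
\frac14\leq\Big(\int_{D_i}\varphi_i\,d\mu\Big)^2\leq e^{sn^2}\mu(D_i).
\]
Summing over $i$ gives $L\leq4e^{sn^2}$.

There are at most $(n+1)^{\dim B_0}$ unitary conjugacy classes of homomorphisms $\pi$, and \eqref{eq:decode} is unchanged when $\pi$ and the microstate are conjugated by the same unitary. Hence $K(u,\delta,\mathcal{O},n)\leq4(n+1)^{\dim B_0}e^{sn^2}$ for large $n$, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:free-group}]
The algebra $Z_\infty$ contains $B$, so it is diffuse. Letting $\eps\to\infty$ in Lemma \ref{lem:entropy} gives $h(Z_\infty:N)\leq0$, so $Z_\infty$ is amenable. By Theorem \ref{thm:amenable} it contains every amenable subalgebra of $W^*(B,Y)$ that contains $B$.
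\end{proof}

\subsection{A right-angled Coxeter group}\label{subsec:Coxeter}

In our last example both critical values are finite and nonzero. Let $\Lambda$ be the free group on $50$ generators, and let $D$ be the set of these generators and their inverses, so that $d\coloneqq|D|=100$. Call $v,v'\in\Lambda$ \emph{adjacent} if $v^{-1}v'\in D$. This makes $\Lambda$ into a $d$-regular tree. Let
\[
G=\big\langle y_v\ (v\in\Lambda)\ \big|\ y_v^2=1,\ \ y_vy_{v'}=y_{v'}y_v\text{ for adjacent }v,v'\big\rangle,
\]
and let $\Gamma=G\rtimes\Lambda$, where $\lambda y_v\lambda^{-1}=y_{\lambda v}$. Writing $e$ for the identity of $\Lambda$, we take
\[
N=L(\Gamma),\qquad B=L(\Lambda),\qquad Y=y_e .
\]
Note that $N=W^*(B,Y)$.

\begin{theorem}\label{thm:Coxeter}
In this example $X_\eps$ satisfies the Poincar\'e inequality \eqref{eq:Q2} for $\eps>25600$, while $\ker\overline{\partial}_{X_\eps:B}=L^2(N)$ for $0<\eps<1/50$. Thus $0<\eps_c\leq\eps_P<\infty$.
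\end{theorem}

We have not tried to optimise the constants. The first lemma deals with large $\eps$, and the next two with small $\eps$.

\begin{lemma}\label{lem:count}
One has $\alpha(Y)\leq256d$.
\end{lemma}

\begin{proof}
Put $x_v=vxv^{-1}$. For a word $\bv=(v_1,\dots,v_k)$ with letters in $\Lambda$, write $x_\bv=x_{v_1}\cdots x_{v_k}$ and $y_\bv=y_{v_1}\cdots y_{v_k}$. The monomials $x_\bv\lambda$, with $\bv$ of length $k$ and $\lambda\in\Lambda$, form the standard orthonormal basis of $L^2(B)^{\otimes(k+1)}$. Since $E_B(g)=\tau(g)$ for $g\in G$, the definition of $T^Y$ gives
\[
T^Y(x_\bv\lambda)=\sum_{I\subseteq\{1,\dots,k\}}t(\bv,I)\,x_{\bv|I}\lambda,\qquad t(\bv,I)\coloneqq\prod_J\tau(y_{\bv|J}),
\]
where $J$ runs over the maximal intervals in the complement of $I$. If $t(\bv,I)\neq0$ then $y_{\bv|I}=y_\bv$. It follows from \eqref{eq:Neumann} that
\begin{equation}\label{eq:m}
(A^Y(x_\bv\lambda))(Y)=m(\bv)\,y_\bv\lambda
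\end{equation}
for scalars $m(\bv)$. Since $A^YT^Y=\id$, these scalars are determined, by induction on the length of $\bv$, by
\begin{equation}\label{eq:recursion}
\sum_It(\bv,I)\,m(\bv|I)=1 .
\end{equation}

Call a partition $\pi$ of the positions of a word \emph{admissible} if the word is constant on each block, and if the letters of any two blocks that cross are adjacent. Speicher and Wysocza\'nski \cite[Proposition 4.2 and Theorem 5.2]{SpW} showed that for every word $\bv$,
\begin{equation}\label{eq:SpW}
\tau(y_\bv)=\sum_{\pi\text{ admissible}}\kappa_\pi,\qquad\kappa_\pi=\prod_{V\in\pi}\kappa_{|V|}.
\end{equation}
Here $\kappa_p$ is the $p$th free cumulant of the symmetric Bernoulli law. It vanishes for odd $p$, and $\kappa_{2p}=(-1)^{p-1}\Cat_{p-1}$. In particular $|\kappa_p|\leq2^p$.

Fix $g\in G$, and a shortest word $\bu$ with $y_\bu=g^{-1}$. Consider an admissible partition of a concatenation $\bv\bu$. Call a block \emph{rooted} if it is joined to a block meeting $\bu$ by a chain of blocks, each crossing the next; the chain may have length zero. Let $m'(\bv)$ be the sum of $\kappa_\pi$ over the admissible partitions all of whose blocks are rooted. We claim that $m(\bv)=m'(\bv)$ whenever $y_\bv=g$.

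To see this, take any admissible partition of $\bv\bu$, and let $I$ be the set of positions of $\bv$ that lie in rooted blocks. Let $p<q$ be consecutive elements of an unrooted block. No rooted block crosses this block, so each rooted block lies wholly between $p$ and $q$ or wholly outside. Blocks of these two kinds cannot cross one another, and the blocks meeting $\bu$ lie outside. So no element of $I$ lies between $p$ and $q$. The unrooted blocks therefore form admissible partitions of the intervals $J$. Conversely, admissible partitions of these intervals can be adjoined at will to an admissible partition of $(\bv|I)\bu$ with all blocks rooted. Thus \eqref{eq:SpW} gives
\[
1=\tau(y_\bv y_\bu)=\sum_It(\bv,I)\,m'(\bv|I),
\]
and comparison with \eqref{eq:recursion} proves the claim.

Now fix $k\geq1$, and suppose that $g=y_\bv$ for some $\bv$ of length $k$. The length $n$ of $\bv\bu$ is then at most $2k$. We count the pairs $(\bv,\pi)$ in which $\bv$ has length $k$ and $\pi$ is admissible with all blocks rooted. Colour the tree with two colours, so that adjacent vertices have different colours. Blocks whose letters have the same colour do not cross. So $\pi$ is specified by a colouring of the $n$ positions and a noncrossing partition of each colour class, which leaves at most $2^n4^n$ possibilities. Given $\pi$, the letters of the blocks meeting $\bu$ are prescribed. The other blocks, at most $k$ in number, can be listed so that each crosses either an earlier one or one meeting $\bu$. So there are at most $d^k$ possibilities for $\bv$. As $|\kappa_\pi|\leq2^n$, we conclude that
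\[
\sum_{\bv\in\Lambda^k,\ y_\bv=g}|m(\bv)|\leq16^nd^k\leq(256d)^k .
\]

The elements $g\lambda$ are orthonormal in $L^2(N)$. So \eqref{eq:m} gives $\|(A^Yc)(Y)\|_2\leq(256d)^k\|c\|_2$ for $c\in\C[\Lambda]^{\otimes(k+1)}$. The element $(A^Y(b_0x\cdots xb_k))(Y)$ is built from $Y$ and the $b_i$ by finitely many sums, products and applications of $E_B$. It therefore depends $L^2$-continuously on the $b_i$ in bounded sets, and Kaplansky's density theorem extends the bound to $B^{\otimes(k+1)}$.
\end{proof}

Let $\theta=2\sqrt{d-1}/d$, so that $\theta<1/5$. By Kesten's theorem \cite{Kes}, $\theta$ is the norm of the operator of averaging over neighbours on the $\ell^2$-space of a $d$-regular tree.

\begin{lemma}\label{lem:Kesten}
Let $\xi\in L^2(\tN)$.
\begin{enumerate}[\rm(a)]
\item If $\xi$ is orthogonal to $1$, then $\|d^{-1}\sum_{j\in D}j\xi j^{-1}\|_2\leq\theta\|\xi\|_2$.
\item If $\xi$ is orthogonal to $1$ and $Y$, then $\|d^{-1}\sum_{j\in D}y_j\xi y_j\|_2\leq\theta\|\xi\|_2$.
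\end{enumerate}
\end{lemma}

\begin{proof}
Since $W^*(S)$ is diffuse and abelian, we may identify $\tN$ with $L(\Gamma*\Z)$. Let $F$ be the subgroup of $G$ generated by the $y_j$ with $j\in D$. It is a free product of $d$ groups of order two, and killing the other generators gives a retraction $\phi:G\to F$. The Cayley graphs of $\Lambda$ and $F$ are $d$-regular trees, and a permutation representation with amenable stabilisers is weakly contained in the regular representation. So it suffices to show that the centraliser of $\gamma\in\Gamma*\Z$ in $\Lambda$ is amenable when $\gamma\neq1$, and that its centraliser in $F$ is amenable when $\gamma\neq1,y_e$. Both centralisers are trivial if $\gamma\notin\Gamma$, because a free factor is malnormal. So let $\gamma=g\lambda$, with $g\in G$ and $\lambda\in\Lambda$.

An element of $\Lambda$ commuting with $\gamma$ commutes with both $g$ and $\lambda$. If $\lambda\neq1$, such elements form a cyclic group. If $g\neq1$, such an element preserves the finite nonempty set of letters occurring in a reduced word for $g$, and so it is trivial. This proves (a).

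Suppose that $h\in F$ commutes with $\gamma$, so that $h=g(\lambda h\lambda^{-1})g^{-1}$. Then
\[
h\in\phi(g)\,\phi(\lambda F\lambda^{-1})\,\phi(g)^{-1}.
\]
If $\lambda\neq1$ this group has order at most two, because $e$ and $\lambda$ have at most one common neighbour. It remains to treat $\gamma=g$. Let $F_1=F\times\langle y_e\rangle$. The group $G$ is obtained from $F_1$ by amalgamating, along $\langle y_j\rangle$ for each $j\in D$, the subgroup generated by the branch of the tree at $j$. If $g\notin F_1$, then $F_1\cap gF_1g^{-1}$ fixes an edge of the Bass--Serre tree, so it has order at most two; and it contains the centraliser of $g$ in $F$. If $g\in F_1\setminus\{1,y_e\}$, that centraliser is the centraliser of the nontrivial element $\phi(g)$ of $F$, which is cyclic. This proves (b).
\end{proof}

\begin{lemma}\label{lem:recover}
If $0<\eps\leq1/50$ then $Y\in M_\eps$.
\end{lemma}

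\begin{proof}
Write $E=E_{M_\eps}$, and let $z=Y-EY$. Since $X_\eps\in M_\eps$ we have $z=-\eps(S-ES)$. Thus $z$ is self-adjoint, and
\[
\|z\|\leq4\eps,\qquad\|z\|_2\leq\eps,\qquad\tau(z)=0,\qquad\tau(zY)=\|z\|_2^2 .
\]
For $j\in D$ put $z_j=jzj^{-1}$. As $j\in M_\eps$, we have $z_j=y_j-Ey_j$. Applying $\id-E$ to the relation $[Y,y_j]=0$ gives
\[
[EY,z_j]+[z,Ey_j]+(\id-E)[z,z_j]=0 .
\]
Therefore
\[
R_j\coloneqq[Y,z_j]+[z,y_j]=(\id+E)[z,z_j],
\]
and $\|R_j\|_2\leq4\|z\|\,\|z\|_2\leq16\eps\|z\|_2$.

Multiply the definition of $R_j$ on the right by $y_jz$, and take the trace. Using $y_j^2=1$, $[Y,y_j]=0$ and $z_jy_j=j(zY)j^{-1}$, we obtain
\[
\|z\|_2^2=\tau(y_jzy_jz)-\tau\big(j(zY)j^{-1}[z,Y]\big)+\tau(R_jy_jz).
\]
We average this identity over $j\in D$. The projection of $z$ onto the span of $1$ and $Y$ is $\|z\|_2^2Y$, so by Lemma \ref{lem:Kesten}(b) the first term contributes at most $\|z\|_2^4+\theta\|z\|_2^2$. Since $[z,Y]$ has trace zero, Lemma \ref{lem:Kesten}(a) bounds the contribution of the second term by $\theta\|zY\|_2\|[z,Y]\|_2\leq2\theta\|z\|_2^2$. The third term is at most $16\eps\|z\|_2^2$ in absolute value. Hence
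\[
\|z\|_2^2\leq(\eps^2+3\theta+16\eps)\,\|z\|_2^2 .
\]
The coefficient is less than $1$ when $\eps\leq1/50$, so $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Coxeter}]
The assertion for large $\eps$ follows from Lemma \ref{lem:count} and Theorem \ref{thm:Poincare}. Lemma \ref{lem:recover} shows that $Z_{1/50}=N$. Theorem \ref{thm:constants} then gives $\Const(X_\eps)=L^2(N)$ for $0<\eps<1/50$.
\end{proof}

\begin{thebibliography}{HJKE23}

\bibitem[AIM06]{AIM}
American Institute of Mathematics, problem list of the workshop \emph{Free Analysis} (organised by D.~Shlyakhtenko and D.~Voiculescu), June 2006.

\bibitem[Ans04]{Ans}
M.~Anshelevich, \emph{Appell polynomials and their relatives}, Int. Math. Res. Not. (2004), no.~65, 3469--3531.

\bibitem[BK26]{BK}
K.~Balasubramanian and S.~Kasiviswanathan, \emph{A dimension-free bound on the Poincar\'e constant of isotropic log-concave measures}, arXiv:2610.07728.

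\bibitem[BC22]{BeC}
S.~Belinschi and M.~Capitaine, \emph{Strong convergence of tensor products of independent G.U.E. matrices}, arXiv:2205.07695.

\bibitem[BKL26]{BKL}
P.~Bizeul, B.~Klartag and J.~Lehec, \emph{Presenting a proof of the Kannan--Lov\'asz--Simonovits conjecture}, arXiv:2610.05474.

\bibitem[BC23]{BoC}
C.~Bordenave and B.~Collins, \emph{Norm of matrix-valued polynomials in random unitaries and permutations}, arXiv:2304.05714.

\bibitem[BO08]{BO}
N.~P. Brown and N.~Ozawa, \emph{$C^*$-algebras and finite-dimensional approximations}, Graduate Studies in Mathematics 88, Amer. Math. Soc., 2008.

\bibitem[Con76]{Connes}
A.~Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[Dab10]{Dab}
Y.~Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. 258 (2010), 3662--3674.

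\bibitem[HP93]{HP}
U.~Haagerup and G.~Pisier, \emph{Bounded linear operators between $C^*$-algebras}, Duke Math. J. 71 (1993), 889--925.

\bibitem[Hay18]{Hayes1}
B.~Hayes, \emph{$1$-bounded entropy and regularity problems in von Neumann algebras}, Int. Math. Res. Not. (2018), no.~1, 57--137.

\bibitem[Hay22]{Hayes2}
B.~Hayes, \emph{A random matrix approach to the Peterson--Thom conjecture}, Indiana Univ. Math. J. 71 (2022), 1243--1297.

\bibitem[HJKE23]{HJK}
B.~Hayes, D.~Jekel and S.~Kunnawalkam Elayavalli, \emph{Consequences of the random matrix solution to the Peterson--Thom conjecture}, arXiv:2308.14109.

\bibitem[Hou15]{Hou}
C.~Houdayer, \emph{Gamma stability in free product von Neumann algebras}, Comm. Math. Phys. 336 (2015), 831--851.

\bibitem[Ito23]{Ito1}
H.~Ito, \emph{An operator-coefficients free Poincar\'e inequality}, arXiv:2301.08476.

\bibitem[Ito24]{Ito2}
H.~Ito, \emph{$B$-valued semi-circular system and the free Poincar\'e inequality}, arXiv:2409.16498.

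\bibitem[Kes59]{Kes}
H.~Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. 92 (1959), 336--354.

\bibitem[LZ26]{LZ}
S.~Li and I.~Zadik, \emph{Functional inequalities from the fundamental limits of Bayesian estimation}, arXiv:2611.05831.

\bibitem[PT11]{PT}
J.~Peterson and A.~Thom, \emph{Group cocycles and the ring of affiliated operators}, Invent. Math. 185 (2011), 561--592.

\bibitem[Pop83]{Popa}
S.~Popa, \emph{Maximal injective subalgebras in factors associated with free groups}, Adv. Math. 50 (1983), 27--48.

\bibitem[SW22]{SW}
T.~Schramm and A.~S. Wein, \emph{Computational barriers to estimation from low-degree polynomials}, Ann. Statist. 50 (2022), 1833--1858.

\bibitem[Shl99]{Shl}
D.~Shlyakhtenko, \emph{$A$-valued semicircular systems}, J. Funct. Anal. 166 (1999), 1--47.

\bibitem[SW16]{SpW}
R.~Speicher and J.~Wysocza\'nski, \emph{Mixtures of classical and free independence}, Arch. Math. 107 (2016), 445--453.

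\bibitem[Voi91]{Voi91}
D.~Voiculescu, \emph{Limit laws for random matrices and free products}, Invent. Math. 104 (1991), 201--220.

\bibitem[Voi98]{Voi98}
D.~Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory V: Noncommutative Hilbert transforms}, Invent. Math. 132 (1998), 189--227.

\bibitem[Voi00]{Voi00}
D.~Voiculescu, \emph{The coalgebra of the free difference quotient and free probability}, Int. Math. Res. Not. (2000), no.~2, 79--106.

\end{thebibliography}

\end{document}
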